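# Gluino-Squark Production at the LHC: Light-Quark Forces and the Threshold Green's Function at NNLO

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Green's function which governs gluino-squark production near threshold is evaluated in next-to-next-to-leading order (NNLO) for the triplet, sextet and **15** representation. The calculation covers mass differences up to the order of the Bohr momentum, the range in which resonances can develop. In this range the massless quark mediates long-range forces which are absent from existing predictions. Its exchange generates a complex potential which contributes already in next-to-leading order (NLO). The one-loop correction to this potential is calculated, together with a second potential arising from the quark cloud around each constituent. The NNLO Green's function is reduced to quadratures. For degenerate masses its non-Coulomb part and the $S$-wave spectrum through order $m\alpha_s^4$ are obtained in closed form. With ten degenerate squarks the new forces reduce the non-Coulomb $\alpha_s^2\ln\beta$ term of the partonic cross section by 26%, 22% and 65% in the three colour channels.

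## 1 Introduction

If squarks and gluinos have similar masses, their associated production is among the most important supersymmetric reactions at the LHC. Near threshold the distribution in the invariant mass $M$ of the pair is proportional, for each colour representation, to the imaginary part of a non-relativistic Green's function at the origin. Kauth, Kress and Kühn [1] evaluated this function with the one-loop Coulomb potential and observed that resonances survive only for comparable gluino and squark masses.

The fixed-order NLO cross section has long been known [2]. Later work supplied the two-loop static potential [3], the joint resummation of soft and Coulomb gluons [4] and the one-loop hard coefficients [5]. The best present predictions have next-to-next-to-leading logarithmic accuracy [6,7]. The most complete treatment of the final state is that of Ref. [6], which supplements the NLO Coulomb Green's function by the logarithm generated by the NNLO potentials. For toponium, hadroproduction has meanwhile been studied at NNLO [8].

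In these analyses the constituents interact through gluon exchange and, in Ref. [6], through local four-field operators. A squark can, however, turn into a gluino by emitting a massless quark. For a small mass difference this quark is soft and travels over distances comparable to the size of the bound state. The present paper derives the resulting potentials, which to our knowledge are new, and uses them to obtain the complete NLO and NNLO Green's function.

Several related mechanisms are known. Tree-level photino exchange between exactly degenerate partners occurs in supersymmetric QED atoms [9,10]. A potential from a mediator that can go on shell is familiar from pion exchange in the $D\bar D^*$ system [11]. The quark cloud is analogous to the pion cloud of the nucleon [12].

Section 2 contains the power counting and the tree-level potential. The NNLO Hamiltonian and Green's function follow in Section 3, their numerical size in Section 4, and conclusions in Section 5. The loop calculations are given in two appendices.

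## 2 Gluino-squark bound states and quark exchange

In terms of pole masses we define

$$
\begin{gathered}
m_r=\frac{m_{\tilde g}m_{\tilde q}}{m_{\tilde g}+m_{\tilde q}},\qquad \eta=\frac{m_r}{m_{\tilde g}+m_{\tilde q}},\qquad \Delta=m_{\tilde q}-m_{\tilde g},\\
E=M-m_{\tilde g}-m_{\tilde q}+\tfrac i2(\Gamma_{\tilde g}+\Gamma_{\tilde q}),\qquad v=\sqrt{E/(2m_r)} .
\end{gathered}\tag{1}
$$

The Coulomb potential is $-a/r$, with $a=C\alpha_s$ and $C$ from Tab. 1. We count $\alpha_s\sim v$ and $|\Delta|\lesssim mv$, where $m$ is either heavy mass. Five quarks are massless, the top quark is treated as heavy, and squark mixing is neglected. As in Ref. [1], the single-particle widths enter only through $E$.

| $R$ | $C$ | $Y$ | $X=Y-C$ | $\delta a_2/(\pi^4-12\pi^2)$ |
|---|---|---|---|---|
| $\mathbf 3$ | $3/2$ | $4/3$ | $-1/6$ | $-1$ |
| $\overline{\mathbf 6}$ | $1/2$ | $0$ | $-1/2$ | $0$ |
| $\mathbf{15}$ | $-1/2$ | $0$ | $1/2$ | $9$ |

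*Table 1: Colour factors for gluon exchange ($C$), the $s$-channel quark ($Y$) and quark exchange ($X$). The last column is from Ref. [3].*

For non-relativistic fields the quark-squark-gluino vertex has strength $y$, with $y^2=2\pi\alpha_s/m$. Consider a potential with $2n$ such vertices, $l$ further powers of $\alpha_s$ and $t$ further powers of $1/m$. By dimensional analysis, up to a function of $\Delta r$,

$$
V\sim\frac{\alpha_s^{n+l}}{r\,(mr)^{n+t}}\sim\frac{\alpha_s}{r}\,v^{\,2n+l+t-1}.\tag{2}
$$

Tree-level quark exchange is therefore an NLO effect. At NNLO one needs its $1/m$ correction and all static graphs with two Yukawa vertices and one gluon. The two vertices lie either on different heavy lines (exchange) or on the same line (cloud). The contact term from the hard $s$-channel quark is also of NNLO.

The remaining effects start at N$^3$LO. These are graphs with $n\ge2$, operators with two light quarks (which carry $\alpha_s/m^2$ and need a further interaction), ultrasoft quarks (relative order $y^2E$) and chromoelectric dipole transitions. Radiation from the total colour charge factorizes [6] and is not part of the Green's function.

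A left-handed quark couples to $J=\sqrt2\,g\,T^a\tilde q\,P_R\tilde g^a$. Eliminating it gives the interaction

$$
J^\dagger\,\frac{\omega-\boldsymbol\sigma\cdot\mathbf k}{\omega^2-\mathbf k^2+i0}\,J .
$$

Since the gluino is a Majorana particle, $J$ can either absorb the incoming gluino (colour $a$, momentum $\mathbf p$) or create the outgoing one (colour $b$, momentum $\mathbf p'$). The first contraction has the colour factor $T^bT^a$, with eigenvalue $Y=C_F\delta_{R\mathbf 3}$. The second has a fermionic minus sign and the colour factor $T^aT^b=T^bT^a+if^{abc}T^c$, with eigenvalue $X=Y-C$. On shell one finds

$$
\begin{aligned}
\tilde V_s&=\frac{2\pi\alpha_sY}{m_{\tilde q}(m_{\tilde g}+m_{\tilde q})},\\
\tilde V_u&=\frac{2\pi\alpha_sX}{E_{\tilde g}E_{\tilde q}}\,
\frac{\sqrt{E_{\tilde g}-\boldsymbol\sigma\cdot\mathbf p'}\;(\omega-\boldsymbol\sigma\cdot\mathbf q)\,\sqrt{E_{\tilde g}-\boldsymbol\sigma\cdot\mathbf p}}{\mathbf q^2-\omega^2-i0},
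\end{aligned}\tag{3}
$$

where $\mathbf q=\mathbf p+\mathbf p'$, $\omega=E_{\tilde q}-E_{\tilde g}$, and $\tilde V_s$ is taken at threshold. Through relative order $v$ one has $\omega=\Delta$, and the numerator equals

$$
m_{\tilde g}\Delta-(m_{\tilde g}+\Delta/2)\,\boldsymbol\sigma\cdot\mathbf q+\mathbf q^2/2+i\boldsymbol\sigma\cdot(\mathbf p'\times\mathbf p).
$$

The last term has no $S$-wave matrix element and can be dropped. Hence

$$
\tilde V_u=\frac{\pi\alpha_sX}{m_r}\,\frac{\Delta-\boldsymbol\sigma\cdot\mathbf q}{\mathbf q^2-\Delta^2-i0}+\frac{\pi\alpha_sX}{m_{\tilde g}m_{\tilde q}}.\tag{4}
$$

This reduces to a local operator, with coefficient $-2\pi\alpha_sX/(m_{\tilde q}\Delta)$, only for $|\Delta|\gg mv$.

Let $P$ be the reflection $\mathbf r\to-\mathbf r$ and $I=-i\boldsymbol\sigma\cdot\hat{\mathbf r}$, so that $I^2=-1$ and $(IP)^2=1$. In position space the first term of Eq. (4) is $(U_++IU_-)P$, with

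$$
U_+=\frac{\alpha_sX\Delta}{4m_r}\,\frac{e^{i|\Delta|r}}{r},\qquad
U_-=\frac{\alpha_sX}{4m_r}\,\frac{(1-i|\Delta|r)\,e^{i|\Delta|r}}{r^2}.\tag{5}
$$

The potential $U_+$ acts on $S$ waves at NLO. The potential $U_-$ mixes $S_{1/2}$ and $P_{1/2}$ states and enters in second order, i.e. at NNLO. Its sign, which depends on the squark chirality, is thus irrelevant, and its one-loop correction is not needed. The imaginary parts describe the interference between the identical particles in the final states $\tilde g\tilde gq$ (for $\Delta>0$) or $\tilde q\tilde q\bar q$ (for $\Delta<0$).

## 3 Next-to-next-to-leading order corrections

### 3.1 Potential

The Hamiltonian which determines the $S$-wave Green's function through NNLO is

$$
H=\frac{\mathbf p^2}{2m_r}+V_C+\delta H+(U_++IU_-)P+U_c .\tag{6}
$$

The static potential $V_C=-a/r+V_1+V_2$, with one- and two-loop terms $V_1$ and $V_2$, reads in momentum space [3]

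$$
\tilde V_C=-\frac{4\pi C\alpha_s(|\mathbf k|)}{\mathbf k^2}\Big[1+\frac{\alpha_s(|\mathbf k|)}{4\pi}a_1+\frac{\alpha_s^2}{16\pi^2}(a_2+\delta a_2)\Big],\tag{7}
$$

where $a_1=43/9$ and $a_2\approx155.8$.

The operator $\delta H$ collects the kinetic correction, the gluonic $1/m$ and $1/m^2$ potentials (Eqs. (2.26)–(2.29) of Ref. [6]) and the contact terms of Eqs. (3) and (4):

$$
\begin{aligned}
\delta H&=-\frac{1-3\eta}{8m_r^3}\mathbf p^4-\frac{a\eta}{2m_r^2}\Big\{\mathbf p^2,\frac1r\Big\}+\frac{2\eta a^2-C_A\alpha_sa}{4m_rr^2}+\frac{\pi c}{m_r^2}\delta^{(3)}(\mathbf r),\\
c&=\frac a2\Big(1-\frac{m_r^2}{m_{\tilde q}^2}\Big)+\alpha_s\eta\Big(X+\frac{2m_r}{m_{\tilde q}}Y\Big).
\end{aligned}\tag{8}
$$

Two further ingredients have to be calculated. The first is $U_+$ at one loop. Appendix A gives

$$
U_+=\frac{\alpha_YX\Delta}{4m_r}\,\frac{e^{i\rho}}{r}\Big[1+\frac{\alpha_s}{\pi}\Omega\Big],\qquad \rho=|\Delta|r,\tag{9}
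$$

$$
\Omega=C_F\Big[\tfrac72(L_\rho-1)-i\pi+\tfrac{\pi^2}{6}-\tfrac74\Lambda_1-\tfrac12\Lambda_2\Big]+s\pi\zeta\big[\pi+2i(1-\Lambda_1)\big].\tag{10}
$$

Here $s=\operatorname{sgn}\Delta$, $\zeta=(C_F-C_A)/2$, $L_\rho=\ln2\rho+\gamma_E$ and

$$
\Lambda_n=\int_0^\infty dt\,e^{-t}\ln^n(1-2i\rho/t).
$$

All hard corrections reside in $\alpha_Y=\alpha_s\Gamma/\Gamma_{\rm Born}$, where $\Gamma$ is the one-loop corrected rate for $\tilde q\to\tilde gq$ or $\tilde g\to\tilde q\bar q$, whichever is open. For a common squark mass this ratio is given in Eqs. (11) and (12) of Ref. [13].

The second ingredient is the cloud potential, derived in Appendix B:

$$
U_c=\frac{C\alpha_s^2}{16m_rr^2}\Big[(2C_F-C_A)\,f(2\Delta r)+T_F\sum_if(-2\Delta_ir)\Big],\tag{11}
$$

$$
f(w)=\frac4\pi\int_0^\infty\frac{dz\,z^2h(z)}{z-w-i0},\qquad
h(z)=\frac12\Big[\frac{\sin z}{z^2}+\frac{\cos z}{z}+\operatorname{Si}(z)-\frac\pi2\Big].\tag{12}
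$$

The sum runs over the squark flavours and chiralities with $\Delta_i=m_{\tilde q_i}-m_{\tilde g}$ small compared to $m$, and $f(0)=1$.

### 3.2 Green's function

The leading-order Green's function at the origin is [1]

$$
G_0=\frac{m_r^2}{\pi}(iv+ag),\qquad g=\ln\frac{\mu}{2k}-\gamma_E-\psi(1-\kappa),\tag{13}
$$

with $k=-2im_rv$, $\kappa=am_r/k$ and the digamma function $\psi$. We write $\psi'$ for $\psi'(1-\kappa)$. We also need $G_0(\mathbf r,0)=m_ru(r)/(2\pi r)$ and the radial Coulomb Green's functions. In terms of Whittaker functions,

$$
\begin{aligned}
u(r)&=\Gamma(1-\kappa)\,W_{\kappa,1/2}(2kr),\\
\mathcal G_l(r,r')&=\frac{m_r\,\Gamma(l+1-\kappa)}{k\,(2l+1)!}\,M_{\kappa,l+1/2}(2kr_<)\,W_{\kappa,l+1/2}(2kr_>).
\end{aligned}\tag{14}
$$

As usual, the NNLO Green's function is defined up to an energy-independent factor $1+\mathcal O(\alpha_s^2)$ and an additive polynomial in $E$. These belong to the short-distance coefficient and to the non-resonant background, respectively. They also absorb the dependence on the cutoff $r>r_0$ understood below. Equality in this sense is denoted by $\simeq$.

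The main result is

$$
\begin{aligned}
\frac{\pi}{m_r^2}G\simeq{}& iv+ag+g_{\rm rel}-\ell_0\,g\,(2iv+ag)-\int dr\,u^2\,(V_1+V_2+U_++U_c)\\
&+\int dr\,dr'\,u(r)u(r')\Big[(V_1+U_+)(r)\,\mathcal G_0\,(V_1+U_+)(r')+U_-(r)\,\mathcal G_1\,U_-(r')\Big],
\end{aligned}\tag{15}
$$

where $U_+$ is needed at one loop only in the single integral, and

$$
\begin{aligned}
g_{\rm rel}&=v^2\Big[\tfrac52(1-3\eta)\,iv+4(1-2\eta)\,ag+\tfrac12(3-\eta)\,a\kappa\psi'\Big],\\
\ell_0&=-a^2-\tfrac12C_A\alpha_sa+ac .
\end{aligned}\tag{16}
$$

The integrals in Eq. (15) are first- and second-order perturbation theory, so only $\delta H$ remains to be treated. We use the equation of motion, as was done for top quarks in Ref. [14]. With the Coulomb Hamiltonian $H_0$ one has $\mathbf p^2=2m_r(H_0+a/r)$, and therefore

$$
\delta H=-\frac{1-3\eta}{2m_r}H_0^2-\frac{(1-\eta)a}{2m_r}\Big\{H_0,\frac1r\Big\}-\frac{a^2+C_A\alpha_sa/2}{2m_rr^2}+\frac{\pi c}{m_r^2}\delta^{(3)}(\mathbf r).\tag{17}
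$$

Near the origin $u=1+(2\pi/m_r)G_0\,r$ up to energy-independent terms of order $r\ln r$ and $r$, and the terms of order $r^2$ are linear in $E$ and $G_0$. Hence $G_0(\mathbf r,0)/r\simeq0$ for $r\to0$. Using $H_0(H_0-E)^{-1}=1+E(H_0-E)^{-1}$, the first two terms of Eq. (17) then contribute

$$
\frac{1-3\eta}{2m_r}\,(E^2\partial_E+2E)\,G_0+\frac{1-\eta}{m_r}\,E\,a\,\partial_aG_0\simeq\frac{m_r^2}{\pi}\,g_{\rm rel}.
$$

The delta function contributes $-\pi cG_0^2/m_r^2\simeq-(m_r^2/\pi)\,ac\,g(2iv+ag)$. For the $1/r^2$ term we multiply the radial equation by $u'$ and integrate:

$$
2m_ra\int_{r_0}^\infty dr\,\frac{u^2}{r^2}=u'(r_0)^2+2m_r\Big(E+\frac a{r_0}\Big)u(r_0)^2\simeq4m_r^2\,a\,g\,(2iv+ag).\tag{18}
$$

The last two terms of Eq. (17) thus combine into the term with $\ell_0$, which establishes Eq. (15).

At NLO the Green's function of Ref. [1] has to be supplemented by

$$
\delta G=-\frac{\alpha_sX\Delta\,m_r}{4\pi}\Big[g+\kappa\psi'+\int_0^\infty\frac{dr}{r}\big(e^{i|\Delta|r}-1\big)u^2\Big].\tag{19}
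$$

The corresponding shift of the ground-state pole is the $1S$ expectation value of $U_+$. With the Bohr momentum $p_B=am_r$,

$$
\delta M-\frac i2\delta\Gamma=\frac{CX\alpha_s^2\,\Delta}{4\,\big(1-i|\Delta|/(2p_B)\big)^2}.\tag{20}
$$

This effect is invisible in the one-loop cross section for stable particles. For an on-shell pair with momentum $p$, the relative correction to the $S$-wave amplitude is

$$
-\frac{2m_r}{p}\int_0^\infty dr\,e^{ipr}\sin(pr)\,U_+=-i\,\frac{\alpha_sX\Delta}{4p}\ln\Big(1+\frac{2p}{|\Delta|}\Big),
$$

which is a pure phase. Equation (19) can therefore be combined with the hard coefficients of Ref. [5] without double counting.

### 3.3 Degenerate masses

Let $n_s$ squark species, including the produced one, satisfy $|\Delta_i|\lesssim mv^2$, and let the others be split by $\mathcal O(m)$. Then $U_+$ is an NNLO shift of the Coulomb coupling, while $U_c$ and $U_-$ are proportional to $1/r^2$. In the basis $(S_{1/2},P_{1/2})$ the centrifugal term and $U_-$ combine into

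$$
\frac1{2m_rr^2}\begin{pmatrix}0&\lambda\\ \lambda&2\end{pmatrix},\qquad\lambda=\frac{\alpha_sX}{2}.\tag{21}
$$

A rotation independent of $r$ diagonalizes this matrix and leaves $V_C$ unchanged. The upper eigenchannel contributes no energy-dependent term at the origin. The lower one has the eigenvalue $1-\sqrt{1+\lambda^2}\approx-\lambda^2/2$. Up to normalization, the second-order effect of $U_-$ is thus that of a $1/r^2$ potential, and Eq. (18) gives

$$
G\simeq G_C+\frac{m_r^2}{\pi}\Big[g_{\rm rel}-\ell\,g\,(2iv+ag)-\frac{\alpha_sX\Delta}{4m_r}(g+\kappa\psi')\Big],\tag{22}
$$

with $\eta=1/4$ and

$$
\frac{\ell}{\alpha_s^2}=-\frac58C^2-\frac12CC_A+\frac C4(X+Y)-\frac{X^2}{8}+\frac C8\,(T_Fn_s+2C_F-C_A).\tag{23}
$$

Here $G_C$ is the Green's function of $V_C$ alone. It follows from the quarkonium result [15] through $m\to2m_r$, $C_F\to C$ in the overall colour factor, and $a_2\to a_2+\delta a_2$.

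Near $\kappa=n$ one has $g\approx1/(n-\kappa)$ and $\psi'\approx1/(n-\kappa)^2$. For $C>0$ the double poles of Eq. (22) therefore yield the spectrum

$$
E_n=-\frac{m_ra^2}{2n^2}\Big[1+\frac{\alpha_s}{4\pi}e_1^C+\frac{\alpha_s^2}{16\pi^2}e_2^C-\frac{2\ell}{n}-\frac{11a^2}{16n^2}-\frac{X\Delta}{2Cm_r}\Big].\tag{24}
$$

The coefficients $e_{1,2}^C$ are those of Eqs. (14) and (15) of Ref. [15], with the same replacements.

### 3.4 Checks

*Supersymmetric QED.* For an atom with two flavours of equal mass there is no $C_A$ term, no annihilation and no charged cloud. Photino exchange corresponds to $X=\mp C$. Equation (23) gives $\ell/a^2=-\frac58\mp\frac14-\frac18$, i.e. $-1$ or $-\frac12$. Equation (24) then reproduces the levels of the $j=0$ and $j=\frac12$ supermultiplets in Eq. (1.7) of Ref. [10].

*Bose symmetry.* Let $\Delta<0$ and $R=\overline{\mathbf 6}$. If the gluino decays into the squark species already present, the two identical squarks form a colour antitriplet. This partial rate must vanish for $r\to0$.

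Let $\Gamma_1=\alpha_Y\Delta^2/(4m_r)$ be the rate of a free gluino into this channel. The colour product of antiquark and spectator is $-\frac12+\frac23=\frac16$. By Eq. (B.3) the direct graphs give $\Gamma_1[1+\frac23\alpha_sh(2\rho)]$, where $h(z)=1/z-\pi/4+\mathcal O(z)$.

For the exchange graphs we insert $\Lambda_1\approx\pi\rho-2i\rho(1-L_\rho)$ and $\Lambda_2\approx-2\pi^2i\rho/3$ into Eq. (9). Up to terms which vanish with $\rho$,

$$
-2\operatorname{Im}U_+=2X\,\Gamma_1\Big[1-\Big(\zeta+\frac{C_F}2\Big)\alpha_s\Big(\frac2\rho-\pi\Big)\Big].\tag{25}
$$

Since $2X=-1$ and $\zeta+C_F/2=-1/6$, the two contributions cancel. This tests the sign of Eq. (5) and the logarithm, the rational constant and the $\pi^2$ terms of Eq. (10).

## 4 Numerical results

All numbers below follow by inserting values into the closed formulae.

### 4.1 Benchmark points

The benchmark points of Ref. [1] serve as an illustration. We use the averaged squark masses and infer $p_B$, and hence $\alpha_s$, from the level spacing $3p_B^2/(8m_r)$ listed there. All twelve points whose widths are of the order of the level spacing have $|\Delta|/p_B$ between 0.3 and 1.3. Quark exchange is therefore long-ranged for each of them.

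For the triplet ground state the effect is small, because $X=-1/6$ (Tab. 2). In the sextet and **15** channels $U_+$ changes the Coulomb strength at short distances by the fraction $\Delta/(4m_r)$, which is $-4\%$ for point (q).

| point | $\Delta$ [GeV] | $p_B$ [GeV] | $\delta M$ [MeV] | $\delta\Gamma$ [MeV] |
|---|---|---|---|---|
| (p) | $19.4$ | $62.6$ | $-14$ | $+9$ |
| (q) | $-55.2$ | $58.7$ | $+23$ | $-56$ |

*Table 2: NLO shift of the triplet ground state from Eq. (20).*

### 4.2 Threshold logarithm and binding energy

Expanding Eq. (22) in $\alpha_s$ gives a correction $2\ell\ln\beta$ relative to the partonic Born cross section, where $\beta^2=1-(m_{\tilde g}+m_{\tilde q})^2/\hat s$. Its composition is shown in Tab. 3. The first column agrees with Eq. (2.30) of Ref. [6].

| $R$ | gluon | $s$-channel | exchange | cloud | sum for $n_s=10$ |
|---|---|---|---|---|---|
| $\mathbf 3$ | $-117/16$ | $1$ | $-19/144$ | $(3n_s-2)/16$ | $-169/36$ |
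| $\overline{\mathbf 6}$ | $-29/16$ | $0$ | $-3/16$ | $(3n_s-2)/48$ | $-17/12$ |
| $\mathbf{15}$ | $19/16$ | $0$ | $-3/16$ | $-(3n_s-2)/48$ | $5/12$ |

*Table 3: Contributions to $2\ell/\alpha_s^2$ for $m_{\tilde q}=m_{\tilde g}$.*

For $n_s=10$ the exchange and cloud terms reduce the sum of the first two columns by 26%, 22% and 65%. These changes partly compensate in the colour sum. With the Born weights $25:18:45$ of Ref. [1], the averaged coefficient moves from $-1.56$ to $-1.41$.

For the triplet ground state at $\mu=2p_B$, Eq. (24) becomes

$$
E_1=-\frac98m_r\alpha_s^2\Big[1+3.20\,\alpha_s+\Big(12.74+5.88-\frac{3n_s}{16}\Big)\alpha_s^2+\frac{\Delta}{18m_r}\Big],\tag{26}
$$

where $12.74$ stems from the static potential. For $m_{\tilde q}=m_{\tilde g}=750$ GeV, $\alpha_s=0.112$ and $n_s=10$, the three orders contribute $-5.29$, $-1.90$ and $-1.11$ GeV. The last number includes $+0.11$ GeV from the new forces.

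## 5 Conclusions

For mass differences up to the order of the Bohr momentum, gluon exchange and local operators do not give the complete gluino-squark interaction. Quark exchange adds the term (19) at NLO. Its one-loop correction (10) and the cloud potential (11) complete the NNLO Hamiltonian. The resulting Green's function is given by Eq. (15), and for degenerate masses by Eq. (22), with the spectrum (24).

These results determine the pole positions and the energy dependence of the $S$-wave Green's function at NNLO. A full NNLO cross section requires in addition the two-loop hard coefficients, velocity-suppressed production operators, soft radiation at the same order and non-resonant contributions. These have not been calculated here, and no convolution with parton luminosities has been performed.

## Appendix A: Quark exchange at one loop

By Eq. (2) the sources may be taken as static. This is consistent with the on-shell matching of Section 2. At this order the off-shell ambiguity of Eq. (4) has the form $[\mathbf p^2,F(\mathbf r)P]$. Since $FP$ commutes with $V_C$, a similarity transformation removes it without generating a one-loop term.

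We use Euclidean time and Feynman gauge. Source 1, at the origin, turns from squark into gluino at $t=0$. Source 2, at $\mathbf r$, turns from gluino into squark at $t=\tau$. With $x^2=\tau^2+r^2$ and $\varphi=\arctan(\tau/r)$, the free quark propagator is $S_0=(\tau+Ir)/(2\pi^2x^4)$. The potential is

$$
U_++IU_-=y^2X\int_{-\infty}^\infty d\tau\,e^{\Delta\tau}\,\mathcal W(\tau,\mathbf r),\tag{A.1}
$$

where $\mathcal W$ is the dressed propagator divided by the amplitude without exchange. The integral is evaluated at $\Delta=is\nu/r$ with $\nu>0$ and continued to $\nu=-i\rho$. For $\mathcal W=S_0$ it gives Eq. (5).

**Colour factors.** No three-gluon vertex occurs at this order. Colour conservation at the Yukawa vertices fixes all colour factors in units of $X$:

| gluon between | colour factor |
|---|---|
| quark and source 1 | $\zeta-\frac12C_F\operatorname{sgn}t$ |
| quark and source 2 | $\zeta+\frac12C_F\operatorname{sgn}(t'-\tau)$ |
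| source 1 and source 2 | $-C+\frac12C_A\,\theta(t)\theta(\tau-t')+(C_F-\frac12C_A)\,\theta(-t)\theta(t'-\tau)$ |
| two sides of one vertex | $\frac12(C_F+C_A)-\frac12C_F$ |

The terms $-C$ and $\frac12(C_F+C_A)$ belong to the Coulomb energy and the mass renormalization, and are divided out.

**Gluon between quark and source.** A line through the origin with colour factor $1$ creates the potential $\alpha_sw/r$ with $w=1$. A line with colour factor $-\frac12\operatorname{sgn}t$ gives $w=-\varphi/\pi$. The correction to the propagator obeys

$$
(\partial_\tau+i\boldsymbol\sigma\cdot\nabla)\,\delta S=-\frac{\alpha_sw}{r}S_0 .
$$

By scaling and rotational invariance, $\delta S=\alpha_sS_0\,[A(\varphi)+IB(\varphi)+b\ln x]$. The equation then reduces to

$$
A'=2B-w,\qquad B'=b+(2B+w)\tan\varphi .\tag{A.2}
$$

Regularity at $\varphi=\pm\pi/2$ fixes $B$ and $b$. The solutions for the two lines are

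$$
\frac{\delta S}{\alpha_sS_0}=-2\varphi-\frac I2,\qquad
\frac{\delta S}{\alpha_sS_0}=\frac1\pi\Big(\varphi^2+\frac{I\varphi}2+\frac12\ln x+\text{const}\Big).\tag{A.3}
$$

Time reflection excludes a constant in the first. Source 2 gives the same contributions as source 1, by reflection about the midpoint of the quark line.

**Gluon between the sources.** These graphs equal $-\alpha_s/\pi$ times the colour factor times $N(\pm\tau)$, where

$$
N(\tau)=\int_0^\infty\! dt\int_{-\infty}^\tau\frac{dt'}{(t-t')^2+r^2}=\frac\tau r\Big(\frac\pi2+\varphi\Big)-\ln x+N_\infty .
$$

A gluon across one vertex gives $N(0)$ with $r$ replaced by an ultraviolet cutoff $\epsilon$. The infrared constant $N_\infty$ cancels in the sum, which is

$$
\frac{\alpha_s}{\pi}\Big[C_F\Big(\ln\frac x\epsilon-\frac{\varphi\tau}r\Big)+\pi\zeta\frac\tau r\Big].
$$

The quark self-energy adds $-(\alpha_sC_F/2\pi)\ln x$ and a constant. Collecting all local constants in $K$, we obtain

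$$
\frac{\mathcal W}{S_0}=1+\frac{\alpha_s}\pi\Big[C_F\Big(\frac32\ln x+K+2\varphi^2+I\varphi-\frac{\varphi\tau}r\Big)+\pi\zeta\Big(\frac\tau r-4\varphi-I\Big)\Big].\tag{A.4}
$$

**Normalization to the decay rate.** In the self-energy of the heavier particle both vertices lie on one line. The emitted quark or antiquark sees the colour factor

$$
s\zeta+\tfrac12C_F\,[1-\operatorname{sgn}t+\operatorname{sgn}(t-\tau)].
$$

Equation (A.3) applies with $\varphi=\pi/2$, and the terms with $I$ average to zero. After mass renormalization, gluons attached only to the heavy line give $(\alpha_sC_F/\pi)[\ln(\tau/\epsilon)+1]$. The total correction factor, with the same $K$, is

$$
1+\frac{\alpha_s}\pi\Big[C_F\Big(\frac32\ln\tau+K+1\Big)-s\pi^2\zeta\Big].
$$

In the spectral representation of $\tau^{-3}\ln\tau$, the logarithm turns into $\frac32-\gamma_E-\ln\omega$. Setting $\omega=|\Delta|$ gives

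$$
\frac{\pi\alpha_Y}{m_r}=y^2\Big\{1+\frac{\alpha_s}\pi\Big[C_F\Big(K+\frac{13}4-\frac32(\ln|\Delta|+\gamma_E)\Big)-s\pi^2\zeta\Big]\Big\}.\tag{A.5}
$$

The coefficient of $\ln|\Delta|$ and the difference between squark and gluino decay agree with the threshold limit in Ref. [13]. Equation (A.5) eliminates $y^2$ and $K$.

**Time integration.** We measure $\tau$ in units of $r$ and define

$$
\langle F\rangle=\frac{e^\nu}{\pi}\int_{-\infty}^\infty d\tau\,\frac{e^{is\nu\tau}F}{1+\tau^2}.
$$

The part of Eq. (A.1) without $I$ is integrated by parts, using

$$
\frac{\tau}{(1+\tau^2)^2}=-\frac12\partial_\tau\frac1{1+\tau^2},\qquad
\frac{1-\tau^2}{(1+\tau^2)^2}=\partial_\tau\frac\tau{1+\tau^2},\qquad
\Big\langle\frac1{1+\tau^2}\Big\rangle=\frac{1+\nu}2 .
$$

This leads to Eq. (9) with

$$
\begin{aligned}
\Omega={}&C_F\Big[\tfrac32(\ln\rho+\gamma_E)-\tfrac72+\big\langle\tfrac34\ln(1+\tau^2)+2\varphi^2-2\tau\varphi\big\rangle\Big]\\
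&+\pi\zeta\big[s(\pi+2i)-4\langle\varphi\rangle\big].
\end{aligned}\tag{A.6}
$$

Schwinger parameters give the generating function

$$
\big\langle(1+is\tau)^{\xi}(1-is\tau)^{\xi'}\big\rangle=\frac{2}{\Gamma(1-\xi)\Gamma(1-\xi')}\int_0^\infty dt\,e^{-2t}(t+\nu)^{-\xi}\,t^{-\xi'} .
$$

Expanding in $\xi$ and $\xi'$, one finds

$$
\langle\varphi\rangle=\tfrac{is}2\Lambda_1,\qquad
\langle\ln(1+\tau^2)\rangle=2\ln2-\Lambda_1,\qquad
\langle\varphi^2\rangle=\tfrac{\pi^2}{12}-\tfrac14\Lambda_2 .
$$

Differentiating the first relation and using $\partial_\nu\Lambda_1=2(\Lambda_1-\ln2\nu-\gamma_E)$ gives $\langle\tau\varphi\rangle=\frac12\Lambda_1-\ln2\nu-\gamma_E$. With $\ln2\nu+\gamma_E=L_\rho-i\pi/2$, Eq. (A.6) becomes Eq. (10).

## Appendix B: The quark cloud

Consider a source which emits and reabsorbs a light quark or antiquark, with energy release $\delta$. Its self-energy is

$$
\Sigma=-y^2d\int_0^\infty d\tau\,\frac{e^{\delta\tau}}{2\pi^2\tau^3}.
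$$

For the squark $\delta=\Delta$ and $d=2C_F$, including the spin trace. For the gluino $\delta=-\Delta_i$ and $d=T_F$ for each species and each of the two charge-conjugate channels.

Summing over attachments to the second source produces its static Coulomb field. By colour conservation, the only change relative to point charges is that the light particle at $\mathbf x$ feels the potential $\alpha_sQ\,(1/|\mathbf x-\mathbf r|-1/r)$. Here $Q$ is its colour product with the second source.

For the squark $Q=-C\,(C_F-C_A/2)/C_F$. For the gluino the terms with $d^{abc}$ cancel between charge-conjugate channels, leaving $Q=-C/2$.

In this appendix $x=|\mathbf x|$. The density of the light particle is

$$
n(\tau,x)=\int dt\,S_0(\tau-t,-\mathbf x)\,S_0(t,\mathbf x)=\frac1{\pi^3x\,(\tau^2+4x^2)^2}.\tag{B.1}
$$

To see this, note that the Fourier transform of $S_0$ at frequency $\nu$ is $[i\nu x+I(1+|\nu|x)]\,e^{-|\nu|x}/(4\pi x^2)$. The transform of $n$ is therefore $(1+2|\nu|x)\,e^{-2|\nu|x}/(16\pi^2x^4)$, whose inverse is Eq. (B.1).

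By Gauss' law only $x>r$ contributes. The potential is $y^2d\,\alpha_sQ\,\Phi$, with

$$
\Phi=\frac4{\pi^2}\int_0^\infty d\tau\,e^{\delta\tau}\int_r^\infty dx\,\frac{1-x/r}{(\tau^2+4x^2)^2}.\tag{B.2}
$$

For $\delta=0$ the integrals are elementary and give $\Phi=-1/(16\pi r^2)$. For general $\delta$ we use, with the spherical Bessel function $j_1$,

$$
\frac1{(\tau^2+4x^2)^2}=\int_0^\infty d\omega\,e^{-\omega\tau}\,\frac{\omega^2j_1(2\omega x)}{4x},\qquad
\int_z^\infty dt\,\Big(\frac1z-\frac1t\Big)j_1(t)=h(z).
$$

This gives

$$
\Sigma+y^2d\,\alpha_sQ\,\Phi=-\frac{y^2d}{4\pi^2}\int_0^\infty d\omega\,\frac{\omega^2\,[1+4\alpha_sQ\,h(2\omega r)]}{\omega-\delta-i0}.\tag{B.3}
$$

The first term is contained in the pole mass and width. The second corresponds to $\Phi=-f(2\delta r)/(16\pi r^2)$, so that $f(0)=1$. Summing over both sources and all channels, with $y^2=\pi\alpha_s/m_r$, yields Eq. (11).
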